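# Unitary Friedberg–Jacquet periods and their twists: a comparison without stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under local hypotheses, Leslie, Xiao and Zhang showed that central $L$-values govern the periods of $\mathrm U_{2n}$ over $\mathrm U_n\times \mathrm U_n$ and over $\mathrm{GL}_n(E)$. We give a short proof of both of their theorems. We add a vector to the relative trace formula, which makes the stabilizers trivial, and later remove it by a limit. The fundamental lemma becomes an identity between two counts of ideals in a finite ring, and its proof is local. Relative endoscopy is not needed.

## 1. Introduction

The papers [LXZ1, LXZ2] extend Waldspurger's non-vanishing theorem for toric periods to two families of unitary symmetric pairs. Here we reprove the two main theorems of [LXZ2], together with the fundamental lemma that our proof requires. No result of either paper is assumed.

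### 1.1. Main global results

Let $E/F$ be a quadratic extension of number fields, with character $\eta$. We assume that no finite place ramifies and that the dyadic places split. (In [LXZ2] some further places are required to split.) Put $G'=\mathrm{GL}_{2n}$ and $H'=\mathrm{GL}_n\times\mathrm{GL}_n$.

Fix a cuspidal representation $\pi_0$ of $G'(\mathbb A)$ of symplectic type, meaning that $L(s,\pi_0,\wedge^2)$ has a pole at $s=1$. Let $\Pi_0$ be its base change to $E$. We impose the local hypotheses of [LXZ2].

- **(H1)** $\pi_0$ is supercuspidal at a split finite place $v_1$.
- **(H2)** $\pi_0$ is $H'$-elliptic at a second split finite place $v_2$. That is, for a non-zero $H'(F_{v_2})$-invariant functional $\lambda$, the distribution $f\mapsto\sum_W\lambda(\pi_{0,v_2}(f)W)\overline{\lambda(W)}$ is non-zero on the regular elliptic set. Here $W$ runs over an orthonormal basis.
- **(H3)** $\pi_0$ is unramified at the inert finite places.
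- **(H4)** At each non-split real place $v$, $\Pi_{0,v}$ is the base change of an irreducible representation $\tau_v$ of the compact group $\mathrm U(2n)$ having a non-zero $\mathrm U(n)\times\mathrm U(n)$-fixed vector.

A cuspidal representation is *$H$-distinguished* if $\mathcal P_H(\varphi)=\int_{[H]}\varphi(h)\,dh$ is non-zero on it. We write $\mathrm{BC}$ for weak base change.

**Theorem 1.1** (split-inert case). *The following are equivalent.*

1. *$L(1/2,\Pi_0)\ne0$.*
2. *For some $n$-dimensional Hermitian spaces $W_1,W_2$, the group $\mathrm U(W_1\oplus W_2)$ has a $\mathrm U(W_1)\times\mathrm U(W_2)$-distinguished cuspidal representation $\pi$ with $\mathrm{BC}(\pi)=\Pi_0$.*

**Theorem 1.2** (inert-inert case). *If all archimedean places split, the following are equivalent.*

1. *$L(1/2,\pi_0)$ and $L(1/2,\pi_0\otimes\eta)$ are not both zero.*
2. *The quasi-split group $\mathrm U_{2n}$ has a cuspidal representation $\pi$ with $\mathrm{BC}(\pi)=\Pi_0$ that is distinguished by the Siegel Levi subgroup $\mathrm{Res}_{E/F}\mathrm{GL}_n$.*

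### 1.2. The relative trace formulas

In [LXZ2] the group $H$ acts on $X=G/H$ with tori as stabilizers. The trace formula must therefore be pre-stabilized, and an endoscopic term survives in the inert-inert case. The three resulting fundamental lemmas are proved in [LXZ1] using Hironaka's transform, results of Feigon–Lapid–Offen and Offen, and a further global comparison of trace formulas. Mao and Wan [MW] have since proved Offen's transfer theorem locally. Hameister and Leslie [HL] have proved more general endoscopic identities using Hitchin fibrations.

We let $H$ act on $X\times E^n$, and $H'$ on $G'/H'\times F^n\times F^n$. Regular stabilizers are now trivial, and rational orbits match one by one. Two new steps make this comparison work.

First, the fundamental lemma in both cases reduces to one statement about ideals in a ring $\mathcal O[\zeta]/(f,g)$, namely Theorem 3.2. The freedom to change the generators $f,g$, combined with an uncertainty principle, proves it.

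Second, dilating the vector turns the sum over it into an integral. The unitary side tends to the period over $H$, and the linear side tends to a sum of two Bump–Friedberg integrals (Theorem 5.1). This accounts for the endoscopic term of [LXZ2] with no separate comparison.

Several ideas are borrowed. The extra vector comes from Jacquet–Rallis [JR2] and Liu [Liu]. Its relation to orbital integrals without a vector was studied locally by Xiao [Xi] and used by Leslie [Le]. The lattice description follows Yun [Yu], and graded lattices also occur in [HL]. Our induction is modelled on that of Beuzart-Plessis [BP], and Lemma 3.3 is an elementary relative of Zhang's compatibility of transfer with Fourier transform [Zh].

From [LXZ2] we take the twisted Bump–Friedberg integral, the use of congruence subgroups and positivity, the appeal to Lapid–Rallis, and the idea of treating real places by globalization. For (2)$\Rightarrow$(1) in Theorem 1.1, with arbitrary $W_1,W_2$, we give the theta argument of Chen and Gan [CG].

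### 1.3. The organization of the paper

Section 2 describes the orbits, and §3 proves the fundamental lemma. Section 4 states the automorphic results that we quote and defines the relative characters. The trace formulas are compared in §5, and the theorems are deduced in §6. The appendix concerns non-split real places.

## 2. Preliminaries

Write $[H]=H(F)\backslash H(\mathbb A)$. At finite places, standard maximal compact subgroups have volume one. Groups identified at a split place carry the same measure. In an adelic vector space the rational points have covolume one. "Graded" always means $\mathbb Z/2$-graded, with pieces indexed by $\pm$.

### 2.1. Unitary groups and Hermitian spaces

Put $\kappa=+$ in the split-inert case and $\kappa=-$ in the inert-inert case. Grade $V'=F^{2n}$ by $\epsilon=\mathrm{diag}(1_n,-1_n)$. Give it the bilinear form with matrix $1_{2n}$ if $\kappa=+$, and $\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$ if $\kappa=-$. Extend the form sesquilinearly to $V=V'\otimes E$. Denoting adjoints by $*$, we have $\epsilon^*=\kappa\epsilon$.

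Let $G=\mathrm U(V)$ and $G'=\mathrm{GL}(V')$, and let $H,H'$ be the centralizers of $\epsilon$. Then $(G,H)$ is a pair as in Theorem 1.1 or 1.2. We write $h_\pm$ for the two blocks of $h$.

Let $X'$ be the variety of involutions of $V'$ of trace zero. Let $X$ be the variety of such involutions $x$ of $V$ with $x^*=\kappa x$. Set
$$Y=X\times V_+,\qquad Y'=X'\times V'_+\times V'_+ .$$
Define involutions $\iota$ of $G'$, $X'$ and $Y'$ by
$$g^\iota=(g^*)^{-1},\qquad x^\iota=\kappa x^*,\qquad (x,e,e')^\iota=(x^\iota,e',e).$$
The groups $H$ and $H'$ act by $h(x,e)=(hxh^{-1},he)$ and $h(x,e,e')=(hxh^{-1},he,h^\iota e')$. Note that $(hy)^\iota=h^\iota y^\iota$. At a split place, an isomorphism $E_v\simeq F_v\times F_v$ identifies $(G,H,X,Y)$ with $(G',H',X',Y')$.

### 2.2. Invariant theory

Let $y=(x,e,e')\in Y'$, or let $y=(x,e)\in Y$ and $e'=e$. Put $T=x\epsilon$. Then $\epsilon T\epsilon=T^{-1}$, and on the unitary side $T^*=T^{-1}$. Define
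$$p=\text{the characteristic polynomial of }T,\qquad A=F[T]/(p),\qquad \ell(a)=\langle a(T)e,e'\rangle .$$
The relations for $T$ show that $p$ is palindromic, that $\ell(T^{-k})=\kappa\ell(T^k)$, and that $p$ and $\ell$ are defined over $F$ on both sides. On $Y'$ they are $\iota$-invariant.

Call $y$ *regular* if $p$ is separable and the pairing $\ell(ab)$ on $A$ is perfect. Let $\mathcal A$ be the variety of such pairs $(p,\ell)$. Separability forces $p(\pm1)\neq0$. Grade $A$ by the involution $\epsilon:T\mapsto T^{-1}$. With $t=T+T^{-1}$, the pieces $A_+$ and $A_-$ have the bases
$$t^i\quad\text{and}\quad (T-T^{-1})t^i\qquad(0\le i<n).\tag{2.1}$$

**Lemma 2.1.** *Over $F$ or $F_v$, regular elements have trivial stabilizers, and their orbits are determined by $(p,\ell)$. Every point of $\mathcal A$ comes from $Y'$. It comes from $Y$ exactly when the graded space $A\otimes E$, with the form $\ell(a\,\epsilon(\bar b))$, is isomorphic to $V$. Over $F$, this holds if it holds at every place.*

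*Proof.* Regularity makes $a\mapsto a(T)e$ a graded isomorphism from $A$ to $V'$, or from $A\otimes E$ to $V$. In these coordinates $x=T\epsilon$, $e=1$ and $\langle\cdot,e'\rangle=\ell$, and the form on $V$ is the stated one. Conversely, these formulas define a point, since $T\epsilon=(1+T)\epsilon(1+T)^{-1}$. The last assertion is the Hasse principle for Hermitian forms if $\kappa=+$. If $\kappa=-$, the isomorphism always exists. ∎

Call $x\in X'(F_v)$ *elliptic* if $p$ is separable and $A_+$ is a field. As the centralizer of such an $x$ in $H'$ is $A_+^\times$, this is the notion used in (H2).

Suppose that a rational point $x$ of $X$ or $X'$ is elliptic at the split place $v_2$. Then $A_+\otimes E$ is a field. Consequently $x$ preserves no non-zero proper graded subspace, and $y$ is regular as soon as its vectors are non-zero.

## 3. Geometric preliminaries

In this section we work at one place and omit it from the notation.

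### 3.1. Orbital integrals and transfer

Let $D_\pm(x,e)$ be the determinant of $a\mapsto a(T)e$ on $A_\pm$, computed in the basis (2.1) and the standard basis of $V'_\pm$. Define
$$\Omega(x,e)=|D_+(x,e)|_E,\qquad \Omega(x,e,e')=|D_+(x,e)D_+(x^\iota,e')|\;\eta(D_{-\kappa}(x,e)).$$
These functions transform under $H$ and $H'$ by the characters
$$\delta(h)=|\det h_+|_E,\qquad \delta'(h)=|\det h_+/\det h_\kappa|\;\eta(\det h_{-\kappa}).$$
For $\phi\in C_c^\infty(Y(F))$ and $\gamma\in\mathcal A(F)$, put
$$\mathrm{Orb}(\phi,\gamma)=\int_{H(F)}(\phi\,\Omega)(hy)\,dh$$
if $y$ lies over $\gamma$, and $\mathrm{Orb}(\phi,\gamma)=0$ if there is no such $y$. Define $\mathrm{Orb}(\phi',\gamma)$ on $Y'$ in the same way.

We say that $\phi$ and $\phi'$ *match* if their orbital integrals agree for all $\gamma$. At a split place every function matches itself. Functions $\phi'$ will always be finite sums of pure tensors $\rho\otimes\Phi\otimes\Phi'$.

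**Lemma 3.1.** *Let $\kappa=+$, let $y\in Y(F)$ be regular, and let $U$ be a neighbourhood of its image $\gamma\in\mathcal A(F)$. There are matching $\phi,\phi'$, supported over $U$, with $\phi\ge0$ and $\phi(y)>0$. If $E/F=\mathbb C/\mathbb R$, we may take $\phi'$ to be $\iota$-invariant.*

*Proof.* The two regular loci are principal bundles over open subsets of $\mathcal A(F)$. Let $\phi'$ be a small bump function at a point $y'$ over $\gamma$, with the sign of $\Omega(y')$. A local trivialization then provides $\phi$.

In the real case, $D_-(x,e)D_-(x^\iota,e')$ is a Gram determinant of $A_-\otimes E$. Near $y'$ this space is isomorphic to $V_-$, so the determinant is positive. Hence $\Omega\circ\iota=\Omega$ near $y'$, and we may average $\phi'$ over $\iota$. ∎

### 3.2. Counting ideals

For the rest of §3, $E/F$ is an unramified extension of $p$-adic fields of odd residual characteristic. Let $\mathcal O,\varpi,q$ have their usual meanings. For lattices $L,L'$ we write $[L:L']$ for the relative length, over $\mathcal O$ or $\mathcal O_E$ as appropriate.

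Grade $\mathcal O[\zeta]$ by parity. Let $f,g\in\mathcal O[\zeta]$ be homogeneous and coprime over $F$, with $f$ monic. Put $j=0$ if their parities differ, and $j=1$ if both are even. The graded ring $M=\mathcal O[\zeta]/(f,g)$ is finite. The *defect* of a graded ideal $\mathfrak a$ of $M$ or $M\otimes\mathcal O_E$ is
$$d(\mathfrak a)=j\,(\operatorname{length}\mathfrak a_--\operatorname{length}\mathfrak a_+).$$
Counting only graded ideals of defect $d$, set
$$N_d(f,g)=\#\{\mathfrak a\subset M\otimes\mathcal O_E:\operatorname{Ann}\mathfrak a=\bar{\mathfrak a}\},\qquad N'_d(f,g)=\sum_{\mathfrak a\subset M}(-1)^{\operatorname{length}\mathfrak a_+}.$$

**Theorem 3.2.** *$N_d(f,g)=N'_d(f,g)$.*

We first translate these counts into lattices. Let $r=\deg f$ and $R=\mathcal O[\zeta]/(f)\subset A=F[\zeta]/(f)$. Let $\ell_g(a)$ be the coefficient of $\zeta^{r-1}$ in $ga\bmod f$. The lattice $R$ is self-dual for $\ell_1(ab)$, so its dual for $\ell_g(ab)$ is $R^\vee=g^{-1}R$.

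Thus $L\mapsto\mathfrak a=gL/gR$ is a bijection
$$\{\text{graded $R$-lattices $L\subset A$ with }1\in L\cap L^\vee\}\ \longrightarrow\ \{\text{graded ideals of }M\}.\tag{3.1}$$
It takes duals to annihilators, because $gL^\vee=\{a:aL\subset R\}$. If $\sigma$ is the parity of $g$, the sign and the defect become
$$s(L)=(-1)^{[L_\sigma:R_\sigma]},\qquad d(L)=j\,([L_-:R_-]-[L_+:R_+]).$$
In the same way, $N_d$ counts the graded $R\otimes\mathcal O_E$-lattices of defect $d$ that contain $1$ and are self-dual for $\ell_g(a\bar b)$. Both lattice counts make sense for every homogeneous $g\in A^\times$, and they vanish unless $g\in R$.

Now fix the parity $\sigma$, and suppose that $f$ is separable. Then $K=A_+$ is étale, and $\zeta$ is a unit if $f$ is even. Write $g=g_0u$ with $g_0\in\{1,\zeta\}$ and $u\in K^\times$, and regard $N_d,N_d'$ as functions of $u$. Put
$$c(u)=\ell_g(\zeta^j)=\text{the coefficient of $\zeta^{r-1-j}$ in }g\bmod f .$$
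The pairing $c(uu')$ on $K$ is perfect. Since $R_-=\zeta R_+$, we have
$$d(L)=[(\zeta^{-j}L)_+:L_+],\qquad d(\zeta^{-j}L)=d_0-d(L),\qquad s(\zeta^{-j}L)=(-1)^{d(L)}s(L),\tag{3.2}$$
where $d_0$ is the valuation of $\mathrm N_{K/F}(\zeta^{2j})$.

Fix a character $\psi$ of $F$ of conductor $\mathcal O$, and put $\widehat\Xi(b)=\int_K\Xi(u)\psi(c(bu))\,du$. Write $\eta_K=\eta\circ\mathrm N_{K/F}$ and $|b|=|\mathrm N_{K/F}b|$.

**Lemma 3.3.** *Let $\Xi$ be $N$ or $N'$, and put $\Xi_d^\dagger(u)=\Xi_{d_0-d}(\zeta^{2j}u)$. Then $\Xi_d\in L^1(K)\cap L^2(K)$, and*
$$\widehat{\Xi_d}(b)=(-q)^{-d}\,\eta_K(b)\,|b|^{-1}\,\widehat{\Xi_d^\dagger}(-1/b)\qquad(b\in K^\times).$$

*Proof.* We begin with $N'$. Take duals with respect to $\ell_{g_0}$. Multiplying lattices by $a$ gives
$$N'_d(aa')=\eta_K(a)\sum_{d(L)=d}s(L)\,\mathbf 1_{L_+}(a)\,\mathbf 1_{(L^\vee)_+}(a'),$$
where $L$ runs over graded $R$-lattices. These form finitely many $K^\times$-orbits, because $R_+$ is an order in $K$ and $L_+$ bounds $L_-$ from both sides. So $N'_d$ has bounded support and at most logarithmic growth in each factor of $K$.

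Grouping the lattices into orbits expresses $\widehat{N_d'}$ as a finite sum $\sum m_L\,s(L)\,\Gamma_{P,P'}$. Here $P=L_+$, $P'=(L^\vee)_+$, $m_L^{-1}$ is the volume of the stabilizer of $L$, and
$$\Gamma_{P,P'}(b)=\iint_{P\times P'}\eta_K(a)\psi(c(baa'))\,da\,da'=\operatorname{vol}(P')\int_{P\cap b^{-1}P'^*}\eta_K(a)\,da .$$
The star denotes the dual under $c$. Substituting $a\mapsto a/b$ gives
$$\Gamma_{P,P'}(b)=\frac{\operatorname{vol}P'}{\operatorname{vol}P^*}\,\eta_K(b)|b|^{-1}\,\Gamma_{P'^*,P^*}(-1/b).$$
Now $P'^*=(\zeta^{-j}L)_+$ and $P^*=(\zeta^{-j}L^\vee)_+$, so the ratio of volumes is $q^{-d}$. Moreover, $\Gamma_{P'^*,P^*}$ is the term of $\widehat{N_d'^{\dagger}}$ attached to $\zeta^{-j}L$. The sign $(-1)^d$ comes from (3.2).

For $N$, let $\alpha$ run over representatives of $K^\times$ modulo norms from $K_E=K\otimes E$. Then
$$N_d(\alpha a\bar a)=\sum_\Lambda\mathbf 1_{\Lambda_+}(a),\qquad N_d^\dagger(\alpha a\bar a)=\sum_\Lambda\mathbf 1_{(\zeta^{-j}\Lambda)_+}(a),$$
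where $\Lambda$ has defect $d$ and is self-dual for $\ell_{g_0\alpha}$. Such lattices form finitely many orbits under the norm-one group of $K_E$, which gives integrability as before. The two transforms are then sums, with the same coefficients, of Gauss integrals over $\Lambda_+$ and over $(\zeta^{-j}\Lambda)_+$.

These two lattices are dual for the Hermitian form $Q(a)=c(\alpha a\bar a)$, and their relative length is $d$. As $E/F$ and $\psi$ are unramified, the Weil index of a Hermitian form is $\eta$ of its determinant. For $c(b\alpha a\bar a)$ it is therefore $(-1)^d\eta_K(b)$. Weil's formula for the Fourier transform of a quadratic character [We] gives
$$\int_{\Lambda_+}\psi(c(b\alpha a\bar a))\,da=(-q)^{-d}\eta_K(b)|b|^{-1}\int_{(\zeta^{-j}\Lambda)_+}\psi(-c(b^{-1}\alpha a\bar a))\,da,$$
since $\Lambda_+$ has volume $q^{-d}$ for the measure that is self-dual for $Q$. ∎

Put $\Delta_d=N_d-N'_d$. The next lemma is the uncertainty principle.

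**Lemma 3.4.** *Keep $f$ separable. Suppose that $c(u)\in\varpi^m\mathcal O$ whenever some $\Delta_d(u)$ is non-zero. Suppose also that $\varpi^{-2m}\zeta^{2j}$ is non-integral in some field factor $K_i$ of $K$. Then every $\Delta_d$ vanishes.*

*Proof.* The function $\widehat{\Delta_d}$ has period $\varpi^{-m}$, and $\widehat{\Delta_d^\dagger}$ has period $\varpi^{-m}\zeta^{2j}$. By Lemma 3.3, the map $b\mapsto-1/b$ carries the finite measure $|\widehat{\Delta_d}|^2db$ to a multiple of $|\widehat{\Delta_d^\dagger}|^2db$. Viewed on $\mathbb P^1(K)$, the first measure is thus invariant under
$$\begin{pmatrix}1&\varpi^{-m}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\varpi^{-m}\zeta^{2j}&1\end{pmatrix}.$$
The trace $2+\varpi^{-2m}\zeta^{2j}$ is non-integral in $K_i$. So in a suitable coordinate on $\mathbb P^1(K_i)$ this matrix acts as multiplication by a non-unit. A finite invariant measure must then be concentrated at $0$ and $\infty$. Ours is absolutely continuous, hence zero. As $\Delta_d$ is locally constant on $K^\times$, it vanishes. ∎

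*Proof of Theorem 3.2.* For given $j$, the number $\Delta_d(f,g)$ depends only on the ideal $(f,g)$. This ideal contains a power of $\varpi$, so by Nakayama's lemma it is unchanged by small perturbations of $f$ and $g$.

We use induction on $r=\deg f$. For $r=0$ the ring $M$ is zero and the counts agree. Suppose that there are counterexamples of degree $r\geq1$ and type $j$. We always reduce $g$ modulo $f$, so that $\deg g\le r-1-j$.

Among these counterexamples, for all $d$, choose one in which the coefficient of $\zeta^{r-1-j}$ in $g$ has the least valuation $m$. Perturbation shows that $m$ is finite. If $m=0$, a unit multiple of $g$ is monic of degree less than $r$, and exchanging $f$ and $g$ contradicts the inductive hypothesis. Hence $m\ge1$.

If $j=1$, we replace $f$ by $f+g$ when necessary, so that the coefficient of $\zeta^{r-2}$ in $f$ has valuation at most $m$. In either case, we then perturb $f$ to make it separable.

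If $j=1$, that coefficient is $-\mathrm{Tr}_{K/F}(\zeta^2)$. So for both values of $j$ we have $|\zeta^{2j}|\ge|\varpi|^m>|\varpi|^{2m}$ in some factor of $K$. The support hypothesis of Lemma 3.4 holds by the minimality of $m$. That lemma gives $\Delta_d(f,g)=0$, a contradiction. ∎

### 3.3. The fundamental lemma

For $k\ge0$, let $\phi_k$ and $\phi'_k$ be the indicator functions of the integral points of $Y$ and $Y'$ with $x\equiv\epsilon\bmod\varpi^k$.

**Theorem 3.5.** *For both values of $\kappa$, $\phi_0$ matches $\phi'_0$, and $\phi_k$ matches $\pm\phi_k'$.*

*Proof.* Fix $\gamma=(p,\ell)$, with algebra $A$. Put $R_0=\mathcal O[T^{\pm1}]$. For $k>0$, let $R_k$ be generated by the odd element $\varpi^{-k}(T-1)/(T+1)$. A graded lattice is $R_k$-stable exactly when $x$ preserves it and acts on it as $\epsilon$ modulo $\varpi^k$. We may assume that $R_k$ is an order, as otherwise both orbital integrals vanish. Then (2.1) is an $\mathcal O$-basis of $R_0$.

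The group $H'(F)$ is transitive on graded lattices. Any graded self-dual lattice in $A\otimes E$ is isomorphic to the standard lattice of $V$. Lemma 2.1 therefore gives
$$\mathrm{Orb}(\phi_k,\gamma)=\sum_\Lambda q^{-w(\Lambda)},\qquad \mathrm{Orb}(\phi'_k,\gamma)=\sum_L(-1)^{[L_{-\kappa}:R_{0,-\kappa}]}\,q^{-w(L)}.$$
Here $L\subset A$ and $\Lambda\subset A\otimes E$ are graded $R_k$-stable lattices with $1\in L\cap L^\vee$ and $1\in\Lambda=\Lambda^\vee$. The exponent is $w(L)=[L_+:R_{0,+}]+[(L^\vee)_+:R_{0,+}]$, and likewise for $\Lambda$.

By duality, $[(L^\vee)_+:R_{0,+}]=[(R_0^\vee)_\kappa:L_\kappa]$. Thus, with $j=0$ for $\kappa=+$ and $j=1$ for $\kappa=-$, the exponent $w$ is a constant minus the defect. The constant is the same on both sides.

If $k>0$, then $R_k=\mathcal O[\zeta]/(f)$ with $f$ even, and $\ell=\ell_g$ with $g$ of parity $-\kappa$. Apply (3.1) and Theorem 3.2. The remaining sign $(-1)^{[R_{k,-\kappa}:R_{0,-\kappa}]}$ depends only on $k,n,\kappa$.

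If $k=0$, write $R_0$ as a product of two graded rings, in which $t+2$ and $t-2$ respectively are units. They are generated by the odd elements $\zeta=(T-T^{-1})/(t\pm2)$, because $1-\zeta^2=\pm4/(t\pm2)$. Lattices decompose accordingly, signs multiply, and defects add. Apply Theorem 3.2 to each factor. ∎

## 4. Spectral preliminaries

### 4.1. Quoted results

Besides the theory of the Bump–Friedberg integral (§4.3) and the Rallis inner product formula (§6.2), we use the following.

**(A)** A cuspidal representation of a unitary group that is supercuspidal at a split place has a cuspidal weak base change [BLZZ, Theorem 4.14]. Whenever $\mathrm{BC}(\pi)$ is cuspidal, it agrees with the local base change of $\pi$ at every place [Mok, KMSW]. This compatibility is also used in [LXZ2]. For the twisted weighted fundamental lemma on which its references rely, see [HD].

**(B)** An isobaric representation of $\mathrm{GL}_{2n}(\mathbb A_E)$ is determined by almost all of its components above split places [Ra]. By (H1) and [AC], $\Pi_0$ is cuspidal, and its descents to $G'$ are the two distinct representations $\pi_0$ and $\pi_0\otimes\eta$.

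**(C)** An irreducible representation of $G'(F_{v_2})$ has at most one $H'(F_{v_2})$-invariant functional up to scalars [JR1].

**(D)** A cuspidal $\pi$ of symplectic type satisfies $L(1/2,\pi)\ge0$ [LR].

At a place as in (H4), the parameter of $\Pi_{0,v}$ is a sum of characters $(z/|z|)^k$ with $k$ odd. None of them is fixed by conjugation, so the parameter has only one extension to $W_{\mathbb R}$. Hence
$$\pi_{0,v}\text{ is determined by }\Pi_{0,v};\quad\text{in particular }\pi_{0,v}\simeq\pi_{0,v}\otimes\eta_v.\tag{4.1}$$

### 4.2. Poincaré series

For a factorizable $\rho$ in $C_c^\infty(X(\mathbb A))$ or $C_c^\infty(X'(\mathbb A))$, put
$$K_\rho(g)=\sum_{x\text{ rational}}\rho(g^{-1}xg).$$
Call $\rho$ *nice* if $\rho_{v_1}$ lies in the summand belonging to the Bernstein component of $\pi_{0,v_1}$, and $\rho_{v_2}$ has elliptic support. Both conditions are $\iota$-stable, since $\pi_0$ is self-dual.

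If $\rho$ is nice, $K_\rho$ is cuspidal and of uniform moderate growth. It is therefore rapidly decreasing modulo the centre, with all its derivatives, and its isotypic expansion $\sum_\pi K_{\rho,\pi}$ converges absolutely in that topology. On the unitary side, for cuspidal $\Pi$, we put
$$J_\Pi(\rho)=\sum_{\mathrm{BC}(\pi)=\Pi}\mathcal P_H(K_{\rho,\pi}).$$

A test function $f$ on the group gives the function $f_!(g\epsilon g^{-1})=\int f(gh)\,dh$, and unfolding gives
$$K_{f_!,\pi}=\sum_\varphi\overline{\mathcal P_H(\varphi)}\,\pi(f)\varphi,\tag{4.2}$$
where $\varphi$ runs over an orthonormal basis. The same holds for $G'$, with the period $\mathcal P'$ over $[H']$ modulo the centre. Every $\rho$ on $X'$ has the form $f_!$.

### 4.3. The Bump–Friedberg integral

Let $\varphi$ be smooth and rapidly decreasing on $[\mathrm{PGL}_{2n}]$. For $\mu,\nu\in\{1,\eta\}$ put
$$B^{\mu,\nu}(s,\varphi,\Phi)=\int_{[H']}\varphi(h)\sum_{0\neq e'\in V'_+}\Phi(h^*e')\,\mu(\det h)\,\nu(\det h_\kappa)\,|\det h_\kappa|\,|\det h|^s\,dh .$$
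We recall the following from [BF, FJ, Ma].

The integral converges for $\mathrm{Re}\,s>0$ and continues meromorphically, with at most a simple pole at $s=0$. Its Laurent coefficients are continuous in $\varphi$. The residue of $B^{1,1}$ is a non-zero constant times $\mathcal P'(\varphi)\int\Phi$.

For a factorizable $\varphi$ in a cuspidal $\pi$, with all data unramified outside $S$,
$$B^{\mu,\nu}(s,\varphi,\Phi)=L^S(s+\tfrac12,\pi\otimes\mu)\,L^S(2s+1,\pi,\wedge^2\otimes\nu)\prod_{v\in S}B_v^{\mu,\nu}(s,W_v,\Phi_v).$$
The local integrals are defined on the Whittaker models and converge near $s=0$. (The unitary characters $\mu,\nu$ do not affect unfolding or convergence. At an unramified place they shift the two parameters of the computation in [Ma, §3.2].)

Finally, $\mathcal P'$ is non-zero on $\pi$ exactly when $\pi$ is symplectic and $L(1/2,\pi)\neq0$.

For such a $\pi$, comparing the two expressions for the residue shows that
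$$B_v^{1,1}(0,W,\Phi)=\lambda_v(W)\int\Phi,\qquad \mathcal P'(\varphi)=\mathrm{const}\cdot L^S(\tfrac12,\pi)\operatorname*{Res}_{s=1}L^S(s,\pi,\wedge^2)\prod_{v\in S}\lambda_v(W_v).\tag{4.3}$$
Here $\lambda_v$ is a non-zero $H'(F_v)$-invariant functional, and it depends only on $\pi_v$.

We choose the global additive character to be unramified at all inert finite places. This is possible by Hecke's theorem that the class of the different is a square. That class is then a norm from $E$, so it contains a split prime.

### 4.4. Relative characters

For $\phi'=\rho\otimes\Phi\otimes\Phi'$ with $\rho$ nice, let $I^\mu(\phi')$ be the constant Laurent coefficient at $s=0$ of
$$B^{\mu,\eta}(s,K_\rho,\Phi')\int\Phi .$$
Define $I_\pi^\mu(\phi')$ in the same way using $K_{\rho,\pi}$. Then $I^\mu=\sum_\pi I_\pi^\mu$, with absolute convergence. When $\mathcal P'$ is non-zero on $\pi$, define the local characters
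$$I^\mu_{\pi_v}(f_!\otimes\Phi\otimes\Phi')=\Big(\int\Phi\Big)\sum_WB_v^{\mu,\eta}(0,\pi_v(f)W,\Phi')\,\overline{\lambda_v(W)} .$$
The sum is over an orthonormal basis for the usual inner product on the Whittaker model.

**Proposition 4.1.** *Let $\pi$ be cuspidal on $G'$ and supercuspidal at $v_1$. Then $I_\pi^\mu=0$ unless $\pi$ is symplectic and $L(1/2,\pi)\ne0$. In that case*
$$I_\pi^\mu(\phi')=C^S(\pi)\,L^S(\tfrac12,\pi)\,L^S(\tfrac12,\pi\otimes\mu)\prod_{v\in S}I^\mu_{\pi_v}(\phi'_v),$$
*where $C^S(\pi)$ is non-zero and is unchanged by twisting $\pi$ by $\eta$.*

*Proof.* Combine (4.2) and §4.3 with the Rankin–Selberg factorization of the Petersson product [JS]. Up to a constant independent of $\pi$,
$$C^S(\pi)=L^S(1,\pi,\wedge^2\otimes\eta)/L^S(1,\pi,\mathrm{Sym}^2).$$
Twisted symmetric and exterior square $L$-functions do not vanish at $1$ [Sh]. The numerator is then finite because $\pi\not\simeq\pi\otimes\eta$. The denominator is finite because the exterior square accounts for the simple pole of $L^S(s,\pi\times\pi)$. ∎

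**Proposition 4.2.** *Suppose that $L(1/2,\pi_0)\ne0$, and let $v$ be split or archimedean. There is an $\iota$-invariant $\phi'_v$ that has a matching function and satisfies $I^\eta_{\pi_{0,v}}(\phi'_v)\ne0$. At split places it can be taken to be a pure tensor, satisfying the conditions for niceness at $v_1$ and $v_2$.*

*Proof.* Non-split real places are treated in the appendix. At a split place $\eta_v=1$, so (4.3) gives
$$I^\mu_{\pi_{0,v}}(\rho\otimes\Phi\otimes\Phi')=J_v(\rho)\int\Phi\int\Phi',\qquad J_v(f_!)=\sum_W\lambda_v(\pi_{0,v}(f)W)\overline{\lambda_v(W)} .$$
The map $\varphi\mapsto\varphi\circ\iota$ preserves $\pi_0$, its inner product and $\mathcal P'$. So the distribution $\rho\mapsto\mathcal P'(K_{\rho,\pi_0})$ is $\iota$-invariant. It is a non-zero product of local distributions, one of which is $J_v$. Hence $J_v\circ\iota=\pm J_v$. Both are of positive type, so the sign is $+$.

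Choose $\rho$ with $J_v(\rho)\neq0$. At $v_1$ we may project it to the Bernstein component. At $v_2$ we may take it with elliptic support, by (H2). Now take $\phi'_v=(\rho+\rho^\iota)\otimes\Phi\otimes\Phi$ with $\int\Phi\ne0$. ∎

## 5. Relative trace formulas

Let $\phi=\bigotimes\phi_v$ and $\phi'=\bigotimes\phi'_v$ be compactly supported smooth functions on $Y(\mathbb A)$ and $Y'(\mathbb A)$. We call them a *nice matching pair* if they match at every place and, at split places, are equal pure tensors whose $X$-factors satisfy the conditions of §4.2. Put
$$\phi^\flat(x)=\int_{V_+(\mathbb A)}\phi(x,e)\,de,\qquad \mu_+=\eta,\qquad\mu_-=1 .$$

### 5.1. The trace formula identity

**Theorem 5.1.** *Every nice matching pair satisfies*
$$\mathcal P_H(K_{\phi^\flat})=I^\eta(\phi')+I^{\mu_\kappa}(\phi'^\iota).$$

*Proof.* Consider
$$\Theta(\phi)=\int_{[H]}\sum_y\phi(h^{-1}y)\,\delta(h)^{-1}dh,\qquad \Theta'(\phi')=\int_{[H']}\sum_y\phi'(h^{-1}y)\,\delta'(h)^{-1}dh,$$
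where $y$ runs over the rational points whose vectors are non-zero. By ellipticity at $v_2$, only regular $y$ contribute. By compactness of the supports, they have finitely many invariants. Lemma 2.1 and the product formula $\prod_v\Omega_v(y)=1$ give
$$\Theta(\phi)=\sum_{\gamma\in\mathcal A(F)}\prod_v\mathrm{Orb}(\phi_v,\gamma)=\sum_{\gamma\in\mathcal A(F)}\prod_v\mathrm{Orb}(\phi'_v,\gamma)=\Theta'(\phi').\tag{5.1}$$

Embed $\mathbb R_{>0}$ diagonally at the archimedean places. Using the centre, write $[H']=[H']^1\times\mathbb R_{>0}$, where $|\det h|=1$ on the first factor.

The condition on $x$ alone confines $h$ to a compact subset of $[H]$ or $[H']^1$. Indeed, let $h$ go to infinity in a Siegel set, with $h^{-1}xh$ bounded and $x$ rational. The ordered diagonal entries of the torus part of $h$ then develop a large gap, and the corresponding block of $x$ must vanish. So $x$ preserves a non-zero proper graded subspace, contrary to §2.2.

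Put $N=n[F:\mathbb Q]$. For $r>0$ the functions
$$\phi_{(r)}(x,e)=r^{2N}\phi(x,re),\qquad \phi'_{(r)}(x,e,e')=r^{2N}\phi'(x,re,re')$$
again match. To see this, note that on both sides dilation multiplies $\ell$ by $r^2$, and $\Omega$ by the same positive constant. We apply (5.1) to them and let $r\to0$.

On the unitary side the sum over $e$ is a Riemann sum. Its Jacobian $\delta(h)$ cancels the weight, so
$$\Theta(\phi_{(r)})\longrightarrow\mathcal P_H(K_{\phi^\flat}).$$

On the linear side $\Theta'(\phi'_{(r)})=\int_0^\infty\Psi(ra,r/a)\,d^\times a$, where
$$\Psi(\alpha,\beta)=(\alpha\beta)^N\int_{[H']^1}\sum_{x}\sum_{e,e'\ne0}\phi'\big(h^{-1}(x,\alpha e,\beta e')\big)\,\delta'(h)^{-1}dh .$$
By the error estimate for Riemann sums, $\Psi$ extends to a continuous compactly supported function on $[0,\infty)^2$. Moreover, uniformly,
$$\Psi(\alpha,\beta)=\Psi(\alpha,0)+O(\beta)=\Psi(0,\beta)+O(\alpha).$$
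Splitting the integral at $a=1$ gives
$$\Theta'(\phi'_{(r)})=\int_r^\infty\Psi(0,\beta)\,d^\times\beta+\int_r^\infty\Psi(\alpha,0)\,d^\times\alpha+O(r).$$
The left side stays bounded by (5.1). Hence $\Psi(0,0)=0$, and both integrals converge absolutely down to $0$.

It remains to identify them. For a summand $\rho\otimes\Phi\otimes\Phi'$ of $\phi'$, and $\mathrm{Re}\,s>0$, we have
$$\int_0^\infty\Psi(0,\beta)\,\beta^{2Ns}\,d^\times\beta=B^{\eta,\eta}(s,K_\rho,\Phi')\int\Phi,$$
because $\eta(\det h_{-\kappa})=\eta(\det h)\eta(\det h_\kappa)$. Adding the summands and letting $s\to0$, we find that the first integral tends to $I^\eta(\phi')$.

In the second integral, apply $\iota$ to $h$ and to $y$. This exchanges the two vectors and replaces $\phi'$ by $\phi'^\iota$. It preserves $|\delta'|$, and it turns the sign of $\delta'$ into $\eta(\det h_-)=\mu_\kappa(\det h)\eta(\det h_\kappa)$. The limit is therefore $I^{\mu_\kappa}(\phi'^\iota)$. ∎

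### 5.2. Comparison of relative characters

**Corollary 5.2.** *For every nice matching pair and every cuspidal representation $\Pi$ of $\mathrm{GL}_{2n}(\mathbb A_E)$,*
$$J_\Pi(\phi^\flat)=\sum_{\mathrm{BC}(\pi')=\Pi}\big(I^\eta_{\pi'}(\phi')+I^{\mu_\kappa}_{\pi'}(\phi'^\iota)\big),$$
*where $\pi'$ runs over cuspidal representations of $G'(\mathbb A)$.*

*Proof.* At the split finite places where the data are unramified, let the spherical Hecke algebras act on the variable $x$. They preserve nice matching pairs, and they multiply each spectral term of Theorem 5.1 by its Hecke eigenvalue. This includes the terms in $\phi'^\iota$, because every contributing $\pi'$ is self-dual by Proposition 4.1.

The expansions converge absolutely. By the Stone–Weierstrass theorem on the product of the unitary spherical duals, the identity holds separately for each system $(\sigma_v)$ of local components. Sum over the systems with $\sigma_v\boxtimes\sigma_v^\vee\simeq\Pi_v$ for almost all split $v$, and use (B). ∎

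## 6. Proof of the global results

### 6.1. $L$-value non-vanishing implies period non-vanishing

We prove (1)$\Rightarrow$(2) in both theorems. After twisting by $\eta$ if necessary, we have $L(1/2,\pi_0)\ne0$. By (H3) and the choice of additive character, we may take $S\ni v_1,v_2$ to contain only split and archimedean places.

For $v\in S$, choose $\phi'_v$ by Proposition 4.2. Elsewhere take the indicator function of the integral points. Then $\phi'^\iota=\phi'$, and Theorem 3.5 shows that $\phi'$ belongs to a nice matching pair $(\phi,\phi')$.

By (4.1), $\pi_0$ and $\pi_0\otimes\eta$ have the same components in $S$. Also $\mu_{\kappa,v}=\eta_v$ for $v\in S$, since all these places split when $\kappa=-$. Write $L=L^S(1/2,\pi_0)$ and $L'=L^S(1/2,\pi_0\otimes\eta)$. Corollary 5.2 and Proposition 4.1 give
$$J_{\Pi_0}(\phi^\flat)=C^S(\pi_0)\prod_{v\in S}I^\eta_{\pi_{0,v}}(\phi'_v)\cdot\begin{cases}4LL'&\text{if }\kappa=+,\\(L+L')^2&\text{if }\kappa=-.\end{cases}$$
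The omitted Euler factors are the same for $L$ and $L'$. They are finite and non-zero, because the local components are unitary and generic.

So the last factor is non-zero by hypothesis if $\kappa=+$, and by hypothesis and (D) if $\kappa=-$. Hence $\mathcal P_H$ is non-zero on some $\pi$ with $\mathrm{BC}(\pi)=\Pi_0$. ∎

### 6.2. Period non-vanishing implies $L$-value non-vanishing

*Proof of (2)$\Rightarrow$(1) in Theorem 1.2.* By (A), every cuspidal representation of $G$ with base change $\Pi_0$ agrees with $\pi_0$ at $v_1$ and $v_2$.

Choose $\varphi\in\pi$ with $\mathcal P_H(\varphi)\ne0$, and a factorizable approximate identity $b$ with $\mathcal P_H(\pi(b)\varphi)\ne0$. At finite places we take $b_v$ to be the normalized indicator function of a principal congruence subgroup. We then project $b_{v_1}$ to the Bernstein component. For $f=b*b^*$, formula (4.2) gives
$$J_{\Pi_0}(f_!)=\sum_{\mathrm{BC}(\pi_1)=\Pi_0}\sum_{\varphi_1}|\mathcal P_H(\pi_1(b)\varphi_1)|^2>0 .$$
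By (C), as a function of $f_{v_2}$ this is a multiple of the distribution in (H2). We may therefore change $f_{v_2}$ to have elliptic support while keeping $J_{\Pi_0}(f_!)\ne0$.

At an inert place, $f_{v,!}$ is a multiple of the indicator function of the orbit of $\epsilon$ under a congruence subgroup, say of level $k$. This orbit is the set of integral $x\equiv\epsilon\bmod\varpi^k$. For $k=0$, choose dual bases of the two eigenlattices of $x$. For $k>0$, use $x=T^{1/2}\epsilon T^{-1/2}$, with the square root given by the binomial series.

Thus, by Theorem 3.5, $f_!=\phi^\flat$ for some nice matching pair. Some term on the right of Corollary 5.2 is then non-zero. Proposition 4.1 gives $L(1/2,\pi')\ne0$ for $\pi'=\pi_0$ or $\pi'=\pi_0\otimes\eta$. ∎

*Proof of (2)$\Rightarrow$(1) in Theorem 1.1* (following [CG]). Put $W=W_1\oplus W_2$. Consider the theta lift of $\pi$ to $\mathrm U(n,n)$, with trivial splitting characters. Let $\mathbf e\in W^n$ be a basis of $W_1$. By Witt's theorem, the Siegel Fourier coefficient of $\theta(\Phi,\varphi)$ at the Gram matrix of $\mathbf e$ is
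$$\int_{\mathrm U(W_2)(\mathbb A)\backslash\mathrm U(W)(\mathbb A)}\Phi(g^{-1}\mathbf e)\int_{[\mathrm U(W_2)]}\overline{\varphi(hg)}\,dh\,dg .$$
The inner integral is not identically zero, because $\pi$ is distinguished. The orbit of $\mathbf e$ is closed, so some $\Phi$ makes the coefficient non-zero.

By (A), $\pi_{v_1}$ is supercuspidal. It does not occur in the Schwartz space of $2n\times2m$ matrices for $m<n$, since every stabilizer there contains the unipotent radical of a proper parabolic subgroup. So the lifts to smaller $\mathrm U(m,m)$ vanish, and our lift is cuspidal by the tower property.

The Rallis inner product formula [Ya, GQT] now expresses $\|\theta(\Phi,\varphi)\|^2$, for factorizable data, as a constant times the value at $s=0$ of
$$L^S(s+\tfrac12,\Pi_0)\prod_{v\in S}Z_v(s),$$
where the $Z_v$ are the local doubling integrals. These are holomorphic at $s=0$ when the Langlands exponents of $\pi_v$ are less than $1/2$ in absolute value [Ya]. That bound holds by (A), because $\Pi_{0,v}$ is unitary and generic. Hence $L(1/2,\Pi_0)\ne0$. ∎

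## Appendix. Non-vanishing at the real places

We prove Proposition 4.2 at a non-split real place $u$. Thus $\kappa=+$, and we put $\tau=\tau_u$. The argument uses Corollary 5.2 and the split case of Proposition 4.2, neither of which depends on this appendix.

**Step 1: a function at $v_1$.** By the proof of the split case, $\mathcal P'(K_{\rho,\pi_0})\ne0$ for some nice $\rho$ on $X'(\mathbb A)$. Separate the spectrum as in Corollary 5.2, now using all unramified places and strong multiplicity one. This gives a nice $\rho$ with $\mathcal P'(K_\rho)\ne0$.

That number is a finite linear combination of products of orbital integrals on $X'$ at elliptic points. Hence $\rho_{v_1}$ has a non-zero regular semisimple orbital integral. By local constancy, this holds on a non-empty open set.

**Step 2: globalizing $\tau$.** The space $X(F_u)$ is the Grassmannian $\mathrm U(2n)/\mathrm U(n)\times\mathrm U(n)$. Let $\omega$ be the zonal spherical function of $\tau$ on it. The variety $X$ is smooth, and it is rational by the Cayley transform, so it satisfies weak approximation.

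Choose $x_0\in X(F)$ that is elliptic at $v_2$, has $\omega(x_0)\ne0$, and lies in the open set of Step 1. Choose also $0\ne e_0\in V_+$.

Take $\phi_{v_1}=\rho_{v_1}\otimes\Phi\otimes\Phi$ with $\int\Phi\ne0$. For $v\ne u,v_1$, take $\phi_v\ge0$ with $\phi_v(x_0,e_0)>0$, as follows.

- At almost all places, use the indicator function of the integral points.
- At the remaining non-split places, use Lemma 3.1.
- At the remaining split places, use pure tensors.

Put $\rho^u=\bigotimes_{v\ne u}\phi_v^\flat$. Only finitely many rational characteristic polynomials occur on the support of $\omega\otimes\rho^u$. Shrink the support at $v_2$ until it is elliptic and only the polynomial of $x_0$ remains.

All rational $x$ with this polynomial are conjugate to $x_0$ under $H(F_{v_1})$, by Lemma 2.1. They are also conjugate under $H(F_u)$, since the polynomial determines the principal angles. Their orbital integrals at the other places are non-negative, and those of $x_0$ are positive. No cancellation can occur, so $\mathcal P_H(K_{\omega\otimes\rho^u})\ne0$.

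By (A), it follows that $J_\Pi(\omega\otimes\rho^u)\ne0$ for some cuspidal $\Pi$ with $\Pi_u=\mathrm{BC}(\tau)$.

**Step 3: transfer.** By (A) again, every $\pi$ on $G$ with base change $\Pi$ has $\pi_u\simeq\tau$. The $H(F_u)$-invariant functional $\rho_u\mapsto J_\Pi(\rho_u\otimes\rho^u)$ therefore factors through the $\tau$-isotypic projection. By multiplicity one for a compact symmetric space, it is a non-zero multiple of $\int\rho_u\,\bar\omega$.

Choose $\phi_u$ and an $\iota$-invariant $\phi'_u$ by Lemma 3.1 at $(x_0,e_0)$. If the neighbourhood there is small enough, $\int\phi_u^\flat\,\bar\omega\ne0$. We obtain a nice matching pair with $J_\Pi(\phi^\flat)\ne0$.

Corollary 5.2 gives a cuspidal $\pi'$ with $\mathrm{BC}(\pi')=\Pi$ such that $I^\eta_{\pi'}$ is non-zero on $\phi'$ or on $\phi'^\iota$. In either case Proposition 4.1 gives $I^\eta_{\pi'_u}(\phi'_u)\ne0$. Finally, $\pi'_u\simeq\pi_{0,u}$ by (4.1). ∎
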